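# A short proof of Némethi's theorem on almost rational plumbings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi showed that the Heegaard Floer homology of the boundary of an almost rational plumbing is a combinatorial module, determined by one sequence of integers. We give a short proof of this, over $\mathbb Z$ and with absolute gradings, from the general formal properties of Heegaard Floer homology. The proof uses no computation sequences, no previously computed family of plumbings other than lens spaces, and no information about the signs in the surgery triangle.

## 1. Introduction

### 1.1. Definitions

A *graph* is a finite forest $\Gamma$, possibly empty or disconnected, with $s$ vertices and an integer weight $e_j$ at each vertex $j$. On $L=\bigoplus_j\mathbb Zb_j$ put $b_j^2=e_j$. For $i\ne j$ put $(b_i,b_j)=1$ if $i$ and $j$ are joined by an edge, and $(b_i,b_j)=0$ otherwise. We always require this form to be negative definite. We write $x=\sum x_jb_j$ and order vectors coordinatewise.

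Let $X=X(\Gamma)$ be the plumbed 4-manifold and $M=\partial X$. View $H^2(X)=\operatorname{Hom}(L,\mathbb Z)$ inside $L\otimes\mathbb Q$. The spin$^c$ structures on $X$ are the characteristic vectors $k\in\operatorname{Char}(\Gamma)$, and those on $M$ are the classes $[k]=k+2L$. Put
$$\chi_k(x)=-\frac{(k+x,x)}2=\frac{k^2-(k+2x)^2}{8},$$
so that
$$\chi_k(x+y)=\chi_k(x)+\chi_k(y)-(x,y).\tag{1}$$

The canonical vector $K$ is defined by $\chi_K(b_j)=1$ for all $j$. The graph is *rational* if $\chi_K(x)\ge1$ for all nonzero $x\ge0$ in $L$ [A]. Given a vertex $v$ and $N\ge0$, let $\Gamma_N$ be $\Gamma$ with $e_v$ lowered by $N$. We call $\Gamma$ *almost rational at $v$* if some $\Gamma_N$ is rational.

Let $\mathcal T=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$, with $\deg U^{-m}=2m$. The module $\mathbb H^+(\Gamma)=\bigoplus_{[k]}\mathbb H^+(\Gamma,[k])$ of [OS1] consists of the finitely supported functions $\phi:\operatorname{Char}(\Gamma)\to\mathcal T$ such that
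$$U^a\phi(k)=U^{a'}\phi(k')\quad\text{whenever}\quad k'=k+2b_j,\quad a,a'\ge0,\quad k^2-8a=k'^2-8a'.\tag{2}$$
(One usually states only the case $\min(a,a')=0$, which implies the others.) A function $\phi$ has degree $d$ if each nonzero $\phi(k)$ has degree $d+(k^2+s)/4$.

Two points of $L$, of $\mathbb Z$ or of $\mathbb N=\{0,1,\dots\}$ are *adjacent* if they differ by a basis vector. Connectedness refers to this adjacency. Let $f$ be an integer function on one of these sets, with finite sublevel sets $\{f\le n\}$.

- The *graded root* $R(f)$ has a vertex of height $n$ for each component of $\{f\le n\}$. Its edges record inclusions between consecutive heights.
- The module $\mathbb H(f)$ consists, in degree $2n$, of the integer functions on $\{f\le n\}$ that are constant on components. The variable $U$ acts by restriction. This module depends only on $R(f)$. Its quotient by the constant functions is $\mathbb H_{\rm red}(f)$.

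The symbol $[r]$ after a graded module raises its degrees by $r$.

### 1.2. The theorem

**Theorem** (Némethi [N, Theorems 8.3 and 9.3]). *Let $\Gamma$ be almost rational at $v$, let $k\in\operatorname{Char}(\Gamma)$, and put*
$$\tau(i)=\min\{\chi_k(x):x\in L,\ x_v=i\}\qquad(i\in\mathbb Z).$$

**(A)** *There are isomorphisms of $\mathbb Q$-graded $\mathbb Z[U]$-modules*
$$HF^+(-M,[k])\cong\mathbb H^+(\Gamma,[k])\cong\mathbb H(\chi_k)\big[-\tfrac{k^2+s}4\big].$$

**(B)** *$R(\chi_k)\cong R(\tau)$.*

Némethi states (B) for a distinguished representative of $[k]$, and he records some numerical consequences of (A). Section 5 deduces these statements.

### 1.3. Earlier proofs, and what is new

Ozsváth and Szabó [OS1] identified $HF^+$ with $\mathbb H^+$ for graphs with at most one *bad* vertex, that is, a vertex whose valency exceeds $-e_j$. Their proof includes the blow-up invariance of $\mathbb H^+$, a count of short characteristic vectors for very negative weights, and a separate treatment of signs.

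Némethi [N] takes their theorem as the base of his induction. He proves (B) by constructing generalized Laufer sequences and matching the local minima and branch points of the two roots. László and Némethi [LN] extend (B) to several vertices, again using such sequences.

Over $\mathbb F_2$, there are more general comparisons with lattice homology, due to Ozsváth, Stipsicz and Szabó [OSS1] and, for all plumbing trees, to Zemke [Z]. Both rest on the Manolescu–Ozsváth link surgery formula. The extension in [OSS2] uses Némethi's theorem as an input. I know of no earlier proof over $\mathbb Z$ other than that of [OS1, N].

The proof here makes three simplifications.

1. **Part (B) follows from the rational case in a few lines.** Lowering $e_v$ adds to $\chi_k$ a penalty that vanishes exactly on two consecutive slices $x_v=i,\,i+1$. So the part of a sublevel set in these slices is itself a sublevel set for a rational graph. This replaces the computation sequences and the analysis of local minima in [N, §§7, 9].
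2. **The induction for rational graphs concerns only injectivity.** It starts from the empty graph, and each step is one blow-up followed by changes of two weights. This removes the theorem of [OS1] as an input, together with the count of short vectors, the blow-up invariance of $\mathbb H^+$ and the Künneth formula.
3. **The signs in the surgery triangle are never determined.** Whatever they are, the comparison map is injective modulo every prime and surjective modulo $2$. This forces it to be an isomorphism over $\mathbb Z$.

Several ingredients are borrowed, and are proved again below. The comparison map $T$ and its interaction with the surgery triangle come from [OS1]. Lemma 2 uses arguments from [A] and from the proof of [N, Theorem 6.3]. Cutting along a lens space, as in Lemma 3, is a standard device from gauge theory; compare [FS].

## 2. Sublevel sets and the proof of (B)

**Lemma 1.** *For every graph, $\mathbb H^+(\Gamma,[k])\cong\mathbb H(\chi_k)[-(k^2+s)/4]$.*

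*Proof.* A function $[k]\to\mathcal T$ of degree $2n-(k^2+s)/4$ has the form
$$\phi(k+2x)=f(x)\,U^{\chi_k(x)-n}$$
for a unique integer function $f$ on $\{\chi_k\le n\}$, and it vanishes elsewhere. Relation (2) says that $f$ agrees at adjacent points. ∎

The same proof works with coefficients in $\mathbb Z/p$. Hence $\mathbb H^+(\Gamma)\otimes\mathbb Z/p$ is the module of finitely supported functions into $\mathcal T/p$ that satisfy (2).

Call $x\in L$ *stable* if $\chi_k(x+b_j)>\chi_k(x)$ for all $j$. By (1), this means $(x,b_j)<\chi_k(b_j)$ for all $j$. Two facts hold for every graph.

- **(S1)** Each component of a sublevel set contains a stable point. Take a point with maximal coordinate sum.
- **(S2)** If $x$ and $y$ are stable, so is $z=\min(x,y)$. Indeed, if $z_j=x_j$ then $(z,b_j)\le(x,b_j)$, and likewise for $y$.

**Lemma 2.** *Let $\Gamma$ be rational.*

*(a) If $z$ is stable and $x\ge z$, there is a path from $x$ to $z$ along which $\chi_k$ does not increase.*

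*(b) Every nonempty sublevel set of $\chi_k$ is connected.*

*Proof.* (a) Suppose $u=x-z\neq0$. Rationality gives $(K+u,u)<0$, so $(K+u,b_j)\le-1$ for some $j$ with $u_j>0$. Since $(K,b_j)=-b_j^2-2$, this says $(u-b_j,b_j)\le1$. Therefore
$$(x-b_j,b_j)\le(z,b_j)+1\le\chi_k(b_j),$$
and (1) gives $\chi_k(x-b_j)\le\chi_k(x)$. Replace $x$ by $x-b_j\ge z$ and repeat.

(b) By (S2) and (a), any two stable points of a sublevel set are joined within that set to their minimum. Now use (S1). ∎

Next we examine the effect of lowering a weight. The functions $\chi_k$ of a graph are exactly the integer-valued functions on $L$ of the form $-x^2/2$ plus a linear form. Lowering $e_v$ by $N$ adds $Nx_v^2/2$ to the quadratic part. So for each $i\in\mathbb Z$,
$$\chi_k(x)+N\,\frac{(x_v-i)(x_v-i-1)}2\tag{3}$$
is, up to an additive constant, one of the functions $\chi_{k'}$ of $\Gamma_N$.

The added term vanishes for $x_v\in\{i,i+1\}$ and is at least $N$ elsewhere. For $k=K$ and $i=0$, (3) is the function $\chi_K$ of $\Gamma_N$. Thus lowering a weight preserves rationality. Deleting a vertex clearly does so too.

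**Proof of (B).** Fix $n$ and $i$. Take $N>n-\min\chi_k$ such that $\Gamma_N$ is rational. The set where (3) is at most $n$ is then
$$\{x:\chi_k(x)\le n,\ x_v\in\{i,i+1\}\}.$$
By Lemma 2(b) for $\Gamma_N$, this set is connected or empty.

The map $x\mapsto x_v$ takes $\{\chi_k\le n\}$ onto $\{\tau\le n\}$, and it takes adjacent points to equal or adjacent integers. We have just shown that points with equal or adjacent images lie in the same component. So the map is a bijection on components. These bijections commute with inclusions as $n$ grows. ∎

## 3. The comparison map

We use the following general results of Ozsváth and Szabó, with integer coefficients. All 3-manifolds are oriented rational homology spheres, and all cobordisms are connected with $b_1=0$.

**(F1)** $HF^+(Y,\mathfrak t)$ is a $\mathbb Q$-graded $\mathbb Z[U]$-module. It receives a graded map $\pi$ from $HF^\infty(Y,\mathfrak t)\cong\mathbb Z[U,U^{-1}]$. For lens spaces, including $S^3$, the map $\pi$ is onto and $HF^+(Y,\mathfrak t)$ is a shifted copy of $\mathcal T$. For $S^3$ the shift is zero. [OS2, Proposition 3.1 and Theorem 10.1; OS3, Theorem 7.1]

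**(F2)** A spin$^c$ cobordism induces maps on $HF^+$ and $HF^\infty$, defined up to a common sign, which commute with $U$ and $\pi$. If it is cut into two cobordisms along a rational homology sphere, its spin$^c$ structures are the compatible pairs on the pieces. Its maps are then the composites, up to sign. [OS3, Theorems 1.1 and 3.4]

**(F3)** For a negative definite cobordism, these maps have degree $(c_1^2+b_2)/4$, and the map on $HF^\infty$ is an isomorphism. If $b_2^+>0$, the map on $HF^\infty$ is zero. [OS3, Theorem 7.1 and Lemma 8.2; OS4, proof of Theorem 9.6]

**(F4)** Attach a 2-handle to $Y$ along a framed knot, obtaining $Y'$. Attach another along a $(-1)$-framed meridian of the knot, obtaining $Y''$. There is an exact triangle
$$HF^+(-Y'')\xrightarrow{A}HF^+(-Y')\xrightarrow{B}HF^+(-Y)\xrightarrow{C}HF^+(-Y'').$$
Each map is a sum of cobordism maps over all spin$^c$ structures, with some signs. For $A$ and $B$ the cobordisms are the two handles, turned upside down. For $C$ it is the handle attached to $Y$ with framing one higher, with its orientation reversed. [OS2, Theorem 9.12; OS4, §3]

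Suppose that $Y$ is a lens space or $S^3$. By (F1)–(F3), a negative definite spin$^c$ cobordism from $Y$ to $S^3$ induces a homogeneous surjection $\mathcal T\to\mathcal T$. Hence
$$\text{the induced map is }\pm U^a,\text{ with }a\ge0\text{ determined by its degree.}\tag{4}$$

Regard $X$ minus a ball as a cobordism from $-M$ to $S^3$. Each $k$ gives a map $F_k:HF^+(-M,[k])\to\mathcal T$ of degree $(k^2+s)/4$, which we extend by zero on the other summands.

Write characteristic vectors of $X\#\overline{\mathbb{CP}}{}^2$ as $(k,c)$, where the odd integer $c$ is the value on the exceptional class $E$. Cutting along the connected sum sphere and using (4) gives the blow-up formula
$$F_{(k,c)}=\pm U^{(c^2-1)/8}F_k.\tag{5}$$

For each class $[k]$, choose a homogeneous generator $g$ of $HF^\infty(-M,[k])$ over $\mathbb Z[U,U^{-1}]$. Fix the sign of each $F_k$ so that the map on $HF^\infty$ takes $g$ to a power of $U$. Define
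$$T(\xi)(k)=F_k(\xi).$$

**Lemma 3.** *$T$ is a graded $\mathbb Z[U]$-map $HF^+(-M,[k])\to\mathbb H^+(\Gamma,[k])$. The image of $T\pi$ is spanned by the constant functions on the sublevel sets.*

*Proof.* The degree of $F_k$ shows that $T$ preserves degrees. It also shows that $T\xi$ has finite support, because $\mathcal T$ vanishes in negative degrees. By our choice of signs, and in the notation of Lemma 1, the elements $T\pi(U^mg)$ for $m\in\mathbb Z$ are the functions $f=1$ on the sublevel sets.

It remains to prove (2). Let $D\subset X$ be a tubular neighbourhood of the sphere representing $b_j$, and remove the ball from the interior of $D$. The spin$^c$ structures $k$ and $k'=k+2b_j$ agree outside $D$, and $\partial D$ is a lens space or $S^3$. By (F2) and (4), $F_k$ and $F_{k'}$ are the same map followed by signed powers of $U$.

Comparing degrees gives $U^aF_k=\pm U^{a'}F_{k'}$ for $a,a'$ as in (2). Evaluating on $\pi(U^mg)$ with $m\ll0$ shows that the sign is $+$. ∎

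Call $\Gamma$ *good* if $T:HF^+(-M)\to\mathbb H^+(\Gamma)$ is an isomorphism. For a rational graph, $T\pi$ is onto by Lemmas 2(b) and 3. Consequently:
$$\text{a rational graph is good as soon as }T\text{ is injective, and then }\pi\text{ is onto.}\tag{6}$$

## 4. The proof of (A)

Fix a graph $\Gamma$ and any vertex $v$. The subscripts $1$ and $*$ refer to $\Gamma_1$ and to $\Gamma_*=\Gamma-v$.

**Proposition 4.** *Suppose that $\Gamma_*$ is rational and good.*

*(i) $T$ is injective if and only if $T_1$ is. The same holds after tensoring with $\mathbb Z/p$, for any prime $p$.*

*(ii) If $\Gamma_1$ is good, so is $\Gamma$.*

*Proof.* Attach a leaf of weight $-1$ to $\Gamma_1$ at $v$. The resulting plumbing is $\widetilde X=X\#\overline{\mathbb{CP}}{}^2$. Apply (F4) to the handle attachments $X_*\subset X_1\subset\widetilde X$.

The third cobordism is $X\setminus X_*$ with reversed orientation, so it is positive definite. By (F3) we have $C\pi=0$, and by (6) for $\Gamma_*$ we get $C=0$. Thus
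$$0\to HF^+(-M)\xrightarrow{A}HF^+(-M_1)\xrightarrow{B}HF^+(-M_*)\to0\tag{7}$$
is exact. Since $\Gamma_*$ is good, the last group is free abelian. So (7) remains exact modulo $p$. The map $T_*$ also remains injective modulo $p$.

Write a characteristic vector of $\Gamma$ or $\Gamma_1$ as $(h,t)$, where $h$ is its restriction to $\Gamma_*$ and $t$ is its value at $v$. In $H_2(\widetilde X)$, the basis of $H_2(X_1)$ consists of $b_v-E$ and the $b_j$ with $j\ne v$. The extensions of $(h,t)$ from $X_1$ to $\widetilde X$ are therefore $((h,t+c),c)$ with $c$ odd. By (F2) and (5),
$$T_1A=\Theta T,\qquad T_*B=\Sigma T_1,\tag{8}$$
where
$$\Theta\phi(h,t)=\sum_{c\ \rm odd}\pm U^{(c^2-1)/8}\phi(h,t+c),\qquad \Sigma\psi(h)=\sum_t\pm\psi(h,t).$$
The signs depend only on the indices. We regard $\Theta$ and $\Sigma$ as operators on all finitely supported functions into $\mathcal T$ or $\mathcal T/p$.

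The operator $\Theta$ is injective, whatever the signs are. Otherwise, since it commutes with $U$, its kernel contains some $\phi\ne0$ with $U\phi=0$. Take $(h,t)$ in the support of $\phi$ with $t$ maximal. Only $c=\pm1$ contribute, so $\Theta\phi(h,t+1)=\pm\phi(h,t)\ne0$, a contradiction.

*Proof of (i).* Since $T_*$ is injective, (7) and (8) give $\ker T_1\subset\ker B=\operatorname{im}A$. Since $\Theta$ is injective, $T_1A\xi=0$ if and only if $T\xi=0$. So $A$ maps $\ker T$ isomorphically onto $\ker T_1$. This argument works over $\mathbb Z$ and modulo $p$.

*Proof of (ii).* First work modulo $2$, where the signs disappear. Let $\phi$ be a finitely supported function satisfying (2). Then $\Sigma\Theta\phi=0$, because each value of $\phi$ occurs once with $c$ and once with $-c$.

We claim that $\Theta\phi$ satisfies (2) for $\Gamma_1$. Let $y$ be the $j$th basis vector of $H_2(X_1)$, let $k_1'=k_1+2y$, and suppose $k_1^2-8a=k_1'^2-8a'$ with $a,a'\ge0$. Adding $2y$ is a bijection $(k,c)\mapsto(k',c')$ from the extensions of $k_1$ to those of $k_1'$, and $k'=k+2b_j$. It changes the square of each extension by $4(k_1+y,y)=k_1'^2-k_1^2$. Hence
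$$k^2-c^2-8a=k'^2-c'^2-8a'.$$
Relation (2) for $\phi$ now gives
$$U^{a+(c^2-1)/8}\phi(k)=U^{a'+(c'^2-1)/8}\phi(k').$$
Summing over the extensions proves the claim.

As $\Gamma_1$ is good, $\Theta\phi=T_1\eta$ for some $\eta$. Then $T_*B\eta=\Sigma\Theta\phi=0$, so $\eta=A\xi$ for some $\xi$. Thus $\Theta T\xi=\Theta\phi$, and $T\xi=\phi$. This shows that $T$ is onto modulo $2$.

Now return to $\mathbb Z$. By (i), $T$ is injective, and it is injective modulo every prime. In each degree it is therefore a map between finitely generated free abelian groups. Its matrix is square, because it is bijective modulo $2$. No prime divides its determinant, so it is invertible. ∎

**Proof of (A).** We first show, by induction on $s$, that every rational graph $\Gamma$ is good. For $s=0$, $T$ is the identity of $\mathcal T$.

For $s>0$, choose a vertex $u$ with at most one neighbour, and call that neighbour $w$ if it exists. Form $\Delta$ from $\Gamma$ by giving $u$ the weight $-1$ and lowering the weight of $w$ by one. Then
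$$X(\Delta)\cong X(\Gamma-u)\#\overline{\mathbb{CP}}{}^2,$$
so $\Delta$ is negative definite. By induction $\Gamma-u$ is good. By (5) with $c=1$, the map $T$ is injective for $\Delta$.

To pass from $\Delta$ to $\Gamma$, lower the weight of $u$ from $-1$ to $e_u$, one unit at a time, and then raise the weight of $w$ by one. All the graphs along the way are negative definite. The graphs $\Delta-u$ and $\Gamma-w$ are rational with $s-1$ vertices, hence good. So Proposition 4(i) preserves injectivity at every step, and $\Gamma$ is good by (6).

Now let $\Gamma$ be almost rational at $v$, with $\Gamma_N$ rational. Then $\Gamma-v=\Gamma_N-v$ is rational too, so both $\Gamma_N$ and $\Gamma-v$ are good. Applying Proposition 4(ii) $N$ times shows that $\Gamma$ is good. Together with Lemma 1, this proves (A). ∎

## 5. Némethi's normalization and the numerical formulas

This section deduces the remaining assertions of [N, Theorems 8.3 and 9.3].

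Write $k=K+2l'$. Then $\chi_k(b_j)=1-(l',b_j)$, so $x$ is stable exactly when $y=x+l'$ satisfies $(y,b_j)\le0$ for all $j$. Such a $y$ is nonnegative. Indeed, write $y=y^+-y^-$ with $y^\pm\ge0$ of disjoint supports. Then $0\ge(y,y^-)\ge-(y^-)^2$, so $y^-=0$.

The stable points are thus bounded below. By (S1) and (S2), there is a least one, $z$, for any graph and any $k$. The *distinguished representative* of $[k]$ is $k_r=k+2z$. Its least stable point is $0$.

**Corollary 5.** *Let $\Gamma$ be almost rational at $v$, and take $k=k_r=K+2l'$.*

*(a) For each $i$ there is a least vector $x(i)\in L$ with $x(i)_v=i$ and $(x(i)+l',b_j)\le0$ for all $j\ne v$. It satisfies $\chi_k(x(i))=\tau(i)$.*

*(b) $R(\chi_k)\cong R(\tau|_{\mathbb N})$, and $\tau$ is eventually increasing.*

*(c) $HF^+_{\rm odd}(-M,[k])=0$, and the Euler characteristic of $HF^+_{\rm red}(-M,[k])$ is $\operatorname{rank}\mathbb H_{\rm red}(\chi_k)$.*

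*(d) The correction term is*
$$d(M,[k])=\max_{k'\in[k]}\frac{k'^2+s}4=\frac{k_r^2+s}4-2\min\chi_{k_r}=\frac{K^2+s}4-2\min_{x\in L}\chi_K(l'+x).$$

*(e) If $\Gamma$ is rational, or weakly elliptic (connected with $\min_{x>0}\chi_K(x)=0$), then $d(M,[k])=(k_r^2+s)/4$.*

*Proof.* (a) On the slice $x_v=i$, the function $\chi_k$ is, up to a constant, a function $\chi_h$ of the rational graph $\Gamma-v$. The vector $x(i)$ is its least stable point. By (S1) the minimum on the slice is attained at a stable point. By Lemma 2(a) it is attained at $x(i)$.

(b) By (S1), each component of $\{\chi_k\le n\}$ contains a point $x\ge0$. By the proof of (B), each component of $\{\tau\le n\}$ is therefore an interval meeting $\mathbb N$. So $R(\tau)\cong R(\tau|_{\mathbb N})$.

Next choose $Z\in L$ orthogonal to all $b_j$ with $j\neq v$ and having $m=Z_v>0$. Put $q=-(Z,b_v)=-Z^2/m>0$. By (1),
$$\tau(i+m)=\tau(i)+\chi_k(Z)+qi.$$
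So $\tau(i+1)-\tau(i)$ grows by $q$ when $i$ grows by $m$, and it is eventually positive.

(c) By (A), all degrees in $HF^+(-M,[k])$ have the parity of $HF^\infty$. By Lemma 3, $HF^+_{\rm red}=\operatorname{coker}\pi$ is a shift of $\mathbb H_{\rm red}(\chi_k)$.

(d) The number $d(-M,[k])$ is the least degree of a non-torsion element of $\operatorname{im}\pi$. By Lemma 3 and (A), it equals $2\min\chi_k-(k^2+s)/4$. Now use $d(M,[k])=-d(-M,[k])$ [OS4, Proposition 4.2] and the definition of $\chi_k$.

(e) The minimum of $\chi_k$ is attained at a stable point $x\ge0$. There $\chi_k(x)=\chi_K(x)-(l',x)\ge0$. As $\chi_k(0)=0$, the minimum is $0$. ∎

**Remark.** Part (e) covers every weakly elliptic graph, since these are almost rational, as Némethi observed. To check this, let $P=\{x>0:\chi_K(x)=0\}$ and take $x,y\in P$. Their supports meet: otherwise (1) gives $\chi_K(x+y+u)<0$, where $u$ is the sum of the interior vertices of a shortest path between the supports. By (1) we also have
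$$\chi_K(\min(x,y))+\chi_K(\max(x,y))\le\chi_K(x)+\chi_K(y)=0,$$
so $\min(x,y)\in P$. Hence $P$ has a least element. That element has a coefficient at least $2$ at some vertex $v$, because on a $0/1$ vector $\chi_K$ counts the components of the support. By (3), lowering $e_v$ by one gives a rational graph.
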